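\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newcommand{\E}{\mathbb{E}}

\title{The reach of reputations that record \\ only a person's own actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

{\small Strangers can cooperate when each carries a record of past behavior.
The simplest records are first-order: they list what a person did, but not to whom, and so they cannot distinguish cheating from justified punishment.
Such records are known to support cooperation in the prisoner's dilemma.
But do they suffice for social interactions in general?
Here we determine which payoffs a large population of patient individuals can sustain with first-order records, for any finite game satisfying a non-degeneracy condition.
For pairwise interactions we prove a folk theorem: in every finite two-player game, every feasible and strictly individually rational payoff can be approached in equilibrium, even when records contain rare errors.
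For groups of three or more the folk theorem is false.
In a public goods game with multiplication factor $R$, an arbitrarily small congestion cost limits the average number of contributors to $2R$, whatever the group size, and this bound is sharp.
Finally, we show that nearly full cooperation survives small private variation in costs in every prisoner's dilemma except the additive one.
The adequacy of first-order reputations therefore depends on how many people interact at once.}

\section*{Introduction}

Much of economic and social life takes place between people who will never meet again.
A victim of cheating then has no chance to retaliate, and good conduct must be enforced by the cheater's future partners.
They can do this only if they know something about the past.
How much they need to know is a basic question in the theory of indirect reciprocity, and in the parallel economic theory of community enforcement.

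Rich information is enough.
If a person's status reflects the circumstances of her actions, such as the status of her partners, then a patient community can sustain essentially the same outcomes as a permanent partnership \citep{kandori1992,okuno1995,clark2021}.
Statements of this kind are called folk theorems \citep{fudenberg1986}.
But circumstances are hard to document.
To know whether a refusal to help was justified, one must know how the recipient treated earlier partners, how those partners treated theirs, and so on.

A \emph{first-order} record lists only its owner's actions, as in a credit history or an image score \citep{nowak1998}.
Its weakness is well known.
Punishing a cheater leaves the same trace as cheating, so a person who cares for her own record has no evident reason to treat good and bad partners differently \citep{leimar2001,ohtsuki2004}.

For the prisoner's dilemma this obstacle can be overcome.
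\citet{takahashi2010} sustained cooperation with strategies that ignore a player's own record and leave her indifferent between actions, adapting the belief-free equilibria of \citet{piccione2002} and \citet{ely2002}.
Related strategies work in other two-action dilemmas \citep{schmid2021,hubner2025}.
For general games, only partial answers have been available.
Strategies that ignore one's own record can be inefficient, as an example below shows.
\citet{clark2021} proved a folk theorem for records that include the partner's action, and found that first-order records support fewer outcomes in strict equilibrium.
\citet{tewolde2026} recently stated a subgame-perfect cooperation theorem for general games with higher-order records; their first-order version concerns only Nash equilibrium, which does not require threats to be credible.
Whether first-order information yields a folk theorem has, to our knowledge, remained open.

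Here we settle this question.
We characterize the limiting set of equilibrium payoffs, for any group size, in terms of one-shot games.
We deduce that the folk theorem holds in every two-player game, and that it fails on an open set of games with three or more players.
We then revisit the prisoner's dilemmas in which defection is most tempting against a cooperator.
In these games first-order records support no cooperation in strict equilibrium \citep{takahashi2010,clark2020,clark2021}, nor in stationary equilibria robust to committed players \citep{heller2018}.
\citet{pei2024}, studying erasable records, showed that \emph{some} cooperation can survive private payoff shocks.
We show that with permanent records nearly \emph{full} cooperation survives them.

Our analysis uses several established tools.
We treat each encounter as a one-shot game augmented by continuation values \citep{abreu1990,clark2021}.
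We bound those values in the manner of \citet{fudenberg1994}, average the bounds over time as in \citet{ely2005}, and track promised payoffs with an account \citep{fudenberg1990}.
Two further ingredients drive the results.
One makes any punishment free of cost to the punisher.
The other rations punishments and rewards, so that almost everyone receives ordinary treatment in every round.

\section*{Model}

We follow the large-population framework of \citet{takahashi2010}.
There are $n\ge2$ roles, each filled by a continuum of players.
In each round $t=0,1,\dots$, players are matched uniformly at random into groups with one member in each role.
The member in role $i$ chooses from a finite set $A_i$ of at least two actions and receives payoff $u_i(a)$, where $a$ is the group's action profile.
A player whose payoff in round $t$ is $\Pi_t$ maximizes the expectation of $(1-\delta)\sum_t\delta^t\Pi_t$, with $0<\delta<1$.

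An action $a_i$ leaves a \emph{mark} $y$, drawn independently from a finite set with probability $\pi_i(y\mid a_i)$.
We assume that the vectors $\pi_i(\cdot\mid a_i)$, $a_i\in A_i$, are linearly independent.
Records have \emph{error rate} $\varepsilon$ if marks name actions and $\pi_i(a_i\mid a_i)\ge1-\varepsilon$; they are \emph{exact} if $\varepsilon=0$.
A player's \emph{record} is the sequence of her own marks.
All members of a group see all $n$ records, and they learn nothing else about each other.
There are no messages, payments, or public lotteries.

We also allow private \emph{shocks} \citep{harsanyi1973}.
Before acting, a player sees a vector $z_i$, drawn independently across players and rounds from a fixed distribution for her role, and $z_i(a_i)$ is added to her payoff.
Shocks are either absent, or else integrable with every difference $z_i(a_i)-z_i(a_i')$, $a_i\ne a_i'$, atomless.

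A strategy maps the group's records and the player's shock to a mixed action.
(Memories of past partners say nothing further about current ones, so they could serve only as a private randomizing device.)
A strategy profile determines the distribution of records in every round, and no individual can affect this distribution.
The profile is an \emph{equilibrium} if following it is optimal at every combination of records, including those that occur with probability zero.
We write $\mathcal{E}(\delta)\subset\mathbb{R}^n$ for the set of equilibrium payoffs.
A symmetric equilibrium of a symmetric model is also an equilibrium for a single population without roles.

\section*{Results}

We first reduce the repeated game to a question about one-shot games.
We then answer that question for all pairwise interactions, for a public goods game, and for the prisoner's dilemma with shocks.
Complete proofs are given in Methods.

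\subsection*{Which payoffs can be sustained}

A player's prospects depend only on her own record.
The future therefore acts on her like a \emph{tariff}: a real number $\tau(y)$ attached to each mark, which is the same no matter whom she meets.
Given tariffs $\tau_1,\dots,\tau_n$, the \emph{augmented game} is the one-shot game with payoffs
\begin{equation}
u_i(a)+z_i(a_i)+\sum_y\pi_i(y\mid a_i)\,\tau_i(y).
\label{eq:augmented}
\end{equation}

A \emph{convention} $\kappa$ describes one round of social life.
It gives each role a finite set of types, a distribution over those types (zero frequencies are allowed), and a tariff for each type.
It also selects an equilibrium of the augmented game for every combination of types.
Let $U_i(\kappa)$ be the mean payoff in role $i$, including shocks but excluding tariffs.

How harshly, or how generously, can a convention treat one exceptional person?
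A \emph{trial} for role $i$ gives this person a single tariff $\tau$ and selects an equilibrium of the augmented game for every combination of her partners' types.
The partners keep their conventional tariffs.
The \emph{value} of the trial is her payoff in Eq.~\ref{eq:augmented}, averaged over partners and shocks.
We call the trial \emph{low} if $\tau\ge0$ and \emph{high} if $\tau\le0$, and we define
\begin{equation}
m_i(\kappa)=\inf\{\text{values of low trials}\},\qquad
M_i(\kappa)=\sup\{\text{values of high trials}\}.
\end{equation}
The signs express the fact that someone with the worst possible prospects can be motivated only by rewards, and someone with the best only by penalties.

Let $K$ be the closed convex hull of the points $(U(\kappa),m(\kappa),M(\kappa))\in\mathbb{R}^{3n}$, and let
\begin{equation}
Q=\{v:\ \text{some }(v,m,M)\in K\text{ has }m_i\le v_i\le M_i\text{ for all }i\}.
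\label{eq:Q}
\end{equation}
Define $Q^\circ$ in the same way, with strict inequalities.
Our first main result is that these sets describe the repeated game.
\emph{For every $\delta$ we have $\mathcal{E}(\delta)\subseteq Q$. Provided $Q^\circ$ is nonempty,}
\begin{equation}
\lim_{\delta\to1}\mathcal{E}(\delta)=Q
\label{eq:limit}
\end{equation}
\emph{in Hausdorff distance.}
This holds for any fixed distributions of marks and shocks allowed by the model.

The equilibria behind Eq.~\ref{eq:limit} compute a balance from each record.
At regular intervals, a small quota of players with the most extreme balances is singled out.
Debtors undergo low trials, creditors undergo high trials, and everyone else follows the conventions.
The quota matters because a trial works only when the other members of the group are ordinary.

\subsection*{A folk theorem for pairwise interactions}

Suppose that $n=2$ and that there are no shocks.
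We list a player's own action first in $u_i$, and we call her partner's role $j$.
Every equilibrium payoff is feasible, meaning that it lies in the convex hull of the game's payoff vectors.
It also gives role $i$ at least the minmax payoff
\[
\underline v_i=\min_{\beta_j}\max_{a_i}u_i(a_i,\beta_j),
\]
where $\beta_j$ ranges over mixed actions.

Our second main result is that first-order records impose no further restriction.
\emph{In any finite two-player game, let $v$ be feasible with $v_i>\underline v_i$ for both roles. For every $\zeta>0$ there are $\bar\varepsilon>0$ and $\bar\delta<1$ such that, whenever $\varepsilon\le\bar\varepsilon$ and $\delta\ge\bar\delta$, some equilibrium has payoffs within $\zeta$ of $v$. If the model is symmetric and $v$ is the payoff of a profile $(a,a)$, the equilibrium can be chosen symmetric.}

The mechanism is simple.
To support a profile $(a_i,a_j)$, ordinary players in role $j$ face the tariff $-u_j(\cdot,a_i)$.
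It exactly offsets the consequences of any action taken \emph{against a partner who plays $a_i$}.
A debtor is then required to go on playing $a_i$ while she is punished, and she does so because it repays her debt.
Her partner can thus inflict any punishment at no net cost.
Nobody ever needs to verify that the punishment was deserved.

For example, suppose that a donor can pay $c$ to give a recipient $b$, while the recipient can pay $c'$ to inflict a loss $b'>c$ on the donor.
Our result sustains payoffs near $(-c,b)$: donors nearly always give and are almost never punished.
This is impossible if recipients ignore their own records.
In that case, let $f$ be the discounted fraction of rounds in which some donor record might be punished.
In those rounds punishing is optimal for every recipient, and against every donor, because its consequences for the recipient do not depend on the donor.
Her payoff is thus at most $b-c'f$.
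A donor who never gives earns at least $-b'f$, so the rate of giving $\rho$ satisfies $c\rho\le b'f$.
Recipients therefore earn at most $\min\{b\rho,\ b-\rho cc'/b'\}$, which is bounded away from $b$.

\subsection*{A ceiling on cooperation in larger groups}

The mechanism above can break down when a third person is present, because one member's punishment changes the incentives of the others.
Consider a public goods game with $n\ge3$ players and no shocks.
Each player contributes ($a_i=1$) or abstains ($a_i=0$).
If $k$ others contribute, she receives
\begin{equation}
u_i=bk-a_i(c+\theta k),\qquad 0<c<(n-1)b.
\label{eq:pgg}
\end{equation}
The congestion cost $\theta\ge0$ makes contributing slightly less attractive when many others do so.
For small $\theta$, everyone prefers universal contribution to universal abstention, which is the one-shot equilibrium.
When $\theta=0$, exact first-order records sustain a contribution rate arbitrarily close to one.

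Our third main result is that any congestion at all imposes a ceiling.
\emph{If $\theta>0$, then in every equilibrium, for every $\delta$ and every distribution of marks, the discounted contribution rate $\rho_i$ of each role satisfies}
\begin{equation}
\rho_i\le\rho^*=\min\Big\{1,\ \frac{2b}{b+c}\Big\}.
\label{eq:ceiling}
\end{equation}
\emph{Conversely, for any $\rho<\rho^*$, exact records sustain contribution rates above $\rho$ in all roles when $\theta$ is small enough and $\delta$ is close enough to one.}

Nearly full cooperation thus requires $b\ge c$: the benefit to a \emph{single} partner must cover the cost.
When $b<c$ and $\theta>0$ is small, the folk theorem fails, and it continues to fail under all sufficiently small perturbations of the payoffs.
Unlike the impossibility result of \citet{clark2020} for strict equilibria, Eq.~\ref{eq:ceiling} covers mixed and time-dependent strategies of any complexity.
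The reason for the ceiling is that partners cannot punish together.
As soon as one of them withholds a contribution, contributing becomes more attractive to the rest.

In the usual parametrization, a unit contribution is multiplied by $R\in(1,n)$ and shared equally, so that $b=R/n$ and $c=1-R/n$.
Eq.~\ref{eq:ceiling} then gives
\begin{equation}
\text{average number of contributors}\le2R.
\end{equation}
With $R=3$, groups of ten can sustain a contribution rate of at most $60\%$, and groups of one hundred at most $6\%$.

\subsection*{Robustness to private variation in costs}

Our folk theorem uses indifference, which private shocks destroy.
To see whether this matters, consider the prisoner's dilemma with
\[
u(\mathrm C,\mathrm C)=1,\quad u(\mathrm D,\mathrm D)=0,\quad u(\mathrm D,\mathrm C)=1+g,\quad u(\mathrm C,\mathrm D)=-l,
\]
where $g,l>0$ and $g<l+1$, and with the same distribution of marks in both roles.
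Let cooperation carry an additional private cost $\eta Z$, where $\eta>0$ and $Z$ is integrable with continuous distribution function $F$.
At every pair of records, a player then has a unique best action with probability one.

Our fourth main result is a dichotomy.
\emph{If $g\ne l$, then for every $\zeta>0$ there are $\bar\eta,\bar\varepsilon>0$ and $\bar\delta<1$ such that, whenever $\eta\le\bar\eta$, $\varepsilon\le\bar\varepsilon$ and $\delta\ge\bar\delta$, some symmetric equilibrium has cooperation rate at least $1-\zeta$. If $g=l$, every equilibrium has cooperation rate $F(-g/\eta)$, which vanishes with $\eta$.}

The negative half is the familiar objection to image scoring in the donation game \citep{leimar2001}, and it follows the logic of \citet{bhaskar1998}.
The positive half shows that the objection depends on exact additivity.
Ordinary players are kept close to indifference, so a tiny change in a partner's expected behavior produces a large change in their own.
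When $g>l$, a debtor cooperates slightly \emph{more} often than an ordinary player, and this is what makes her partners prefer to defect.
The same direction of response underlies the partially cooperative equilibria of \citet{pei2024}.

\section*{Discussion}

First-order records cannot identify justified punishment, but in pairwise interactions they do not need to.
A community can instead make punishment costless, by having the person punished behave just as an ordinary partner would.
In larger groups this is not always enough, since punishers also respond to one another.
There, information about the context of an action can be indispensable.
Our upper bounds use only the fact that a player's next record depends on her present record and her own action.
They therefore also constrain any rating agency that condenses first-order records into scores.

Our analysis has several limitations.
The population is a continuum, so a player never feels the indirect effects of her own actions.
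In a population of fixed finite size those effects yield a folk theorem without any records, for sufficiently patient players \citep{deb2020}.
Our equilibria use calendar time and complete records, and so they do not settle the steady-state problem of \citet{clark2021}.
When $Q^\circ$ is empty we obtain only the upper bound $Q$.
Finally, we have established robustness to small shocks only for the prisoner's dilemma, and we make no claim that imitation or learning would lead a population to these equilibria.

\section*{Methods}

Every augmented game has an equilibrium, and a symmetric one if the game is symmetric.
Without shocks this is Nash's theorem.
With shocks it follows from Brouwer's theorem, because choice probabilities are continuous in expected payoffs.
The quantities $U_i$, $m_i$ and $M_i$ are bounded in absolute value by $\max|u_i|+\E\max|z_i|$; for $m_i$ and $M_i$, use the sign of the tariff in one direction and the zero tariff in the other.
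Hence $K$ and $Q$ are compact and convex.

\paragraph{The upper bound.}
Fix an equilibrium with payoffs $v$.
Let $V_i(r)$ be the continuation payoff of a player in role $i$ with record $r$, before she is matched, and let $ry$ denote $r$ extended by the mark $y$.
Round $t$ defines a convention $\kappa_t$.
Its types are all records of length $t$, with their population frequencies, and type $r$ has tariff $\delta V_i(ry)/(1-\delta)$.
Optimality says that play at each combination of records is an equilibrium of the augmented game.

Let $\underline V_t$ be the minimum of $V_i$ over records of length $t$, attained at $r$.
Subtracting the constant $\delta\underline V_{t+1}/(1-\delta)$ from the tariff of $r$ makes it nonnegative and changes no incentives.
This yields a low trial for $\kappa_t$ with value $(\underline V_t-\delta\underline V_{t+1})/(1-\delta)$.
Thus
\[
\underline V_t\ge(1-\delta)m_i(\kappa_t)+\delta\underline V_{t+1}.
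\]
The maximum of $V_i$ satisfies the reverse inequality with $M_i$ in place of $m_i$.
Both extremes equal $v_i$ at $t=0$, so iteration gives
\begin{equation}
(1-\delta)\sum_t\delta^tm_i(\kappa_t)\ \le\ v_i=(1-\delta)\sum_t\delta^tU_i(\kappa_t)\ \le\ (1-\delta)\sum_t\delta^tM_i(\kappa_t).
\label{eq:necessary}
\end{equation}
Since $K$ is closed and convex, $v\in Q$.

\paragraph{From conventions to equilibria.}
Consider a list of $J$ conventions, possibly with repeats, each equipped with one low and one high trial for each role.
We say that the list has \emph{margin} $\Delta>0$ if, for each role, the averages over the list satisfy
\begin{equation}
\text{mean low value}+3\Delta\ \le\ \text{mean of }U_i\ \le\ \text{mean high value}-3\Delta.
\label{eq:margin}
\end{equation}
We prove the following claim.
\emph{Given such a list and $\zeta>0$, there is $\bar\delta<1$ such that, for every $\delta\ge\bar\delta$, some equilibrium has payoffs and discounted frequencies of play within $\zeta$ of their averages over the list.}

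The claim implies Eq.~\ref{eq:limit}.
A point of $K$ satisfying the strict inequalities can be approximated by an average over a finite list, and $m_i$ and $M_i$ can be approximated by trials.
So every point of $Q^\circ$ is approached by equilibrium payoffs as $\delta\to1$.
If $Q^\circ$ is nonempty, it is dense in $Q$ by convexity, and compactness makes the approximation uniform over $Q$.

To prove the claim we first need a source of random labels.
For each role choose $w_i:A_i\to\mathbb{R}$ such that a player maximizing $w_i+z_i$ takes some designated action with probability exactly $1/2$.
Without shocks, take $w_i=0$ and let her mix.
With shocks, vary one coordinate of $w_i$ and use continuity.
Let $\alpha_i$ be the resulting distribution of actions.
By linear independence there is a tariff whose expectation given $a_i$ is $w_i(a_i)-u_i(a_i,\alpha_{-i})$.
Under these tariffs the behavior just described is an equilibrium of the augmented game, which we call the \emph{lottery}.
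It uses at least two actions with different mark distributions, so every mark has probability at most some $\omega<1$.

Let $B\ge1$ bound $\max|u_i|+\E\max|z_i|$ and the absolute values of all tariffs in the conventions, trials and lottery.
Let $S$ bound the number of types per role in each convention.
Choose, in order, a quota $\phi\in(0,1/2)$, an integer $L$, and a multiple $T$ of $J$, such that
\begin{equation}
12Bn\phi\le\min\{\Delta,\zeta/3\},\qquad S\omega^L\le\phi,\qquad T\Delta\ge4BL+1,\qquad 2BL/T\le\zeta/3.
\label{eq:constants}
\end{equation}

\paragraph{The strategies.}
Divide time into blocks of $N=L+T$ rounds.
Each record $r$ has a \emph{balance} $x(r)$, defined recursively below, which is zero for the empty record.
In the first block everyone is \emph{ordinary}.
At the start of each later block, rank all records of a given role by decreasing $|x|$, including records of frequency zero, and break ties by a fixed order.
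\emph{Flag} the shortest initial segment with total frequency at least $\phi$.
For the duration of the block, a flagged player is a \emph{debtor} if her starting balance is negative and a \emph{creditor} otherwise.
All other players are ordinary.

In the first $L$ rounds of a block, everyone plays the lottery.
Every record of length at least $L$ thus has frequency at most $\omega^L\le\phi$, and so at most a fraction $2\phi$ of each role is flagged.

The remaining $T$ \emph{working} rounds cycle through the list.
An ordinary player's type in the current convention is read from her $L$ lottery marks in this block, as follows.
Partition $[0,1)$ into intervals according to the probabilities of the mark sequences, and again according to the frequencies of the types.
Assign each sequence to the type whose interval contains its left endpoint, assigning null sequences arbitrarily.
The resulting distribution of types is within $S\omega^L\le\phi$ of the intended one in total variation.

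In a working round, ordinary players are assigned their types' tariffs, debtors the tariff of the low trial, and creditors that of the high trial.
A group of ordinary players follows the convention.
A group with one flagged member follows her trial.
Any other group plays a fixed equilibrium of the augmented game with its members' tariffs.

Fix a role, and let $\tau_r$ be the tariff assigned to a record $r$ of length $t$; in lottery rounds this is the lottery tariff.
Let $G(r)$ be the expected payoff plus tariff of that record in round $t$, under the prescribed play and before matching.
Let $h_t$ be the expected payoff in round $t$, without tariff, of an ordinary player, evaluated at the start of the block.
It is the same for all ordinary records, since play depends only on statuses and fresh lottery marks.
Balances evolve according to
\begin{equation}
\delta\,x(ry)=x(r)+\xi,\qquad \xi=h_t-G(r)+\tau_r(y).
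\label{eq:ledger}
\end{equation}
All these objects are defined forward in time, and the resulting strategies depend only on records.

\paragraph{Balances stay bounded.}
Let $\Xi$ be the sum of the $N$ increments $\xi$ in a block.
Since $|\xi|\le4B$, we have $|\Xi|\le\Lambda$, where $\Lambda=4BN$.
For any ordinary starting record, each increment has mean zero by the definitions of $h_t$ and $G$, and so $\E\,\Xi=0$.

In a working round, each randomly drawn group member can be coupled to an ordinary player with the intended type distribution, with failure probability at most $3\phi$.
Expected payoffs plus tariffs lie in $[-2B,2B]$.
Hence $h_t$ is within $12Bn\phi\le\Delta$ of the current $U_i$, and a flagged player's $G(r)$ is within $\Delta$ of the value of her trial.
A debtor's tariffs in working rounds are nonnegative, so Eq.~\ref{eq:margin} gives $\Xi\ge T\Delta-4BL$.
The argument for creditors is symmetric.
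Thus, for \emph{every} sequence of marks,
\begin{equation}
\Xi\ge1\ \text{ for debtors},\qquad \Xi\le-1\ \text{ for creditors}.
\label{eq:drift}
\end{equation}
If $x$ and $x'$ are the balances at the start and end of the block, then $x'=\delta^{-N}(x+\sum_{s=0}^{N-1}\delta^s\xi_s)$, where $\xi_s$ is the increment in round $s$ of the block.
Consequently
\begin{equation}
|x'-x-\Xi|\le(\delta^{-N}-1)(|x|+\Lambda).
\label{eq:interest}
\end{equation}

We control the balances with a hyperbolic cosine potential, a device from balancing games \citep{spencer1977}.
Choose $\lambda\in(0,1/\Lambda]$ so small that
\[
\chi=(1-\phi)e^{\lambda^2\Lambda^2/2}+\phi e^{-\lambda}<1,
\]
and set $\Phi_0=4/(1-\chi)$.
Choose $e_0\in(0,1]$ with $e^{\lambda e_0}(\Phi_0-2)\le\Phi_0$.
Choose $X_0\ge\Lambda$ with $\cosh(\lambda X_0)>\Phi_0/\phi$, and set $X=X_0+\Lambda+1$.
Finally, take $\delta$ so close to one that $(\delta^{-N}-1)(X+\Lambda)\le e_0$.
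We show by induction that, at the end of every block,
\begin{equation}
|x|\le X\ \text{ for all records},\qquad \Phi\le\Phi_0,
\label{eq:invariant}
\end{equation}
where $\Phi$ is the population mean of $\cosh(\lambda x)$.
After the first block we have $|x|\le\Lambda+e_0$, and so $\Phi\le2e^{\lambda e_0}\le\Phi_0$.

Suppose Eq.~\ref{eq:invariant} holds at the start of a later block.
By Markov's inequality, the records with $|x|\ge X_0$ have total frequency below $\phi$, so all of them are flagged.
For these records Eqs.~\ref{eq:drift} and \ref{eq:interest} give $|x'|\le|x|-1+e_0\le X$.
For all others, $|x'|\le X_0+\Lambda+e_0\le X$.

It remains to bound the new potential $\Phi'$.
Hoeffding's lemma states that $\E e^{s\Xi}\le e^{s^2\Lambda^2/2}$ for all real $s$ whenever $\E\,\Xi=0$ and $|\Xi|\le\Lambda$ \citep{hoeffding1963}.
For an ordinary record it gives
\[
\E\cosh(\lambda(x+\Xi))\le e^{\lambda^2\Lambda^2/2}\cosh(\lambda x).
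\]
For a flagged record, Eq.~\ref{eq:drift} gives $|x+\Xi|\le|x|-1$ if $|x|\ge\Lambda$, and $|x+\Xi|\le\Lambda$ otherwise.
In both cases
\[
\cosh(\lambda(x+\Xi))\le e^{-\lambda}\cosh(\lambda x)+2.
\]
Flagged records have the largest values of $\cosh(\lambda x)$ and frequency at least $\phi$, so they contribute at least $\phi\Phi$ to $\Phi$.
Averaging, and using Eq.~\ref{eq:interest}, we obtain
\[
\Phi'\le e^{\lambda e_0}(\chi\Phi+2)\le e^{\lambda e_0}(\Phi_0-2)\le\Phi_0.
\]
This completes the induction.
Within blocks, balances are bounded by $\delta^{-N}(X+\Lambda)$.

\paragraph{The strategies form an equilibrium.}
For a record of length $t$, define the bounded function
\[
W(r)=(1-\delta)\Big[x(r)+\sum_{s\ge t}\delta^{s-t}h_s\Big].
\]
By Eq.~\ref{eq:ledger}, for any current payoff $\Pi$ and mark $y$,
\begin{equation}
(1-\delta)\Pi+\delta W(ry)=W(r)+(1-\delta)\big[\Pi+\tau_r(y)-G(r)\big].
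\end{equation}
In every group the prescribed action maximizes the expectation of $\Pi+\tau_r(y)$, and this maximum averages to $G(r)$ over partners.
So $W$ is a bounded solution of the player's Bellman equation, and the prescribed strategy attains the maximum at every combination of records.
The strategy is therefore optimal.

The equilibrium payoff is $W(\varnothing)=(1-\delta)\sum_t\delta^th_t$.
It differs from the list average of $U_i$ for three reasons: errors in working rounds, the presence of lottery rounds, and unequal discount weights within a block.
The first two contribute at most $\zeta/3$ each, by Eq.~\ref{eq:constants}, and so does the third when $\delta$ is close to one.
The same estimates apply to the frequency of any set of action profiles.
This proves the claim.
Note that $\bar\delta$ depends only on $n,J,S,B,\omega,\Delta$ and $\zeta$.

\paragraph{Errors and symmetry.}
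Suppose that a list has margin $\Delta$ for exact records, and let the error rate be $\varepsilon\le1/4$.
The matrix $\pi_i$ satisfies $\|I-\pi_i\|_\infty\le2\varepsilon$.
Replace each tariff $w$ by $\tau=\pi_i^{-1}w$.
This leaves every augmented game unchanged, and the Neumann series gives $\|\tau-w\|_\infty\le4\varepsilon\|w\|_\infty$.
Adding or subtracting the constant $4\varepsilon\|w\|_\infty$ restores the sign of a trial's tariff and changes its value by that amount.
For small $\varepsilon$ the list thus has margin $\Delta/2$, with uniformly bounded tariffs and $\omega=3/4$.
One threshold $\bar\delta$ then serves for all small error rates, and so the constructions below assume exact records.

If a two-player model and all the listed conventions are symmetric, the equilibrium can be made symmetric.
We use mirror-image trials, with the same lottery, type assignments and tie-breaking in both roles.
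For two flagged players we select a symmetric equilibrium when their statuses agree, and mirror-image equilibria when they differ.

\paragraph{Pairwise interactions.}
For each pure profile $a$, let $\kappa_a$ have one type per role, with tariff $-u_j(\cdot,a_i)$ in role $j$, and let the players choose $a$.
Against $a_i$ every action of $j$ is a best reply, so $\kappa_a$ is a convention with $U(\kappa_a)=u(a)$.
In both of her trials, the player in role $i$ chooses $a_i$.

In the low trial her partner uses a mixed action $\beta_j$ that attains $\underline v_i$.
Her tariff is $\underline v_i-u_i(\cdot,\beta_j)\ge0$, which makes her indifferent, and the value is $\underline v_i$.
In the high trial her partner maximizes $u_i(a_i,\cdot)$.
Her tariff is zero for $a_i$ and $-2\max|u_i|$ otherwise, which makes $a_i$ optimal.
The value is $\max_{a_j'}u_i(a_i,a_j')\ge u_i(a)$.

For each role this last inequality is strict at some $a$.
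Otherwise $u_i$ would not depend on the partner's action, and we would have $\underline v_i=\max u_i\ge v_i$.
Now give every profile a positive rational weight, so that the mean payoff is within $\zeta/2$ of $v$ and still exceeds $\underline v_i$ in both roles.
The corresponding list has a positive margin, and the claim proves the folk theorem.

For the symmetric statement, it suffices to find a symmetric convention with a high trial whose value strictly exceeds $U$.
Giving it a small weight, and $\kappa_{(a,a)}$ the rest, then yields a positive margin.
If $u(a',a'')>u(a',a')$ for some actions $a',a''$, take $\kappa_{(a',a')}$.
Otherwise some $a^*$ has $u(a^*,a^*)=\max u$, and since $\underline v<\max u$, some $d$ has $u(a^*,d)<\max u$.
Take two equally frequent types.
A flexible type has tariff $-u(\cdot,a^*)$.
A rigid type has tariff zero for $a^*$ and $-2\max|u|$ otherwise.
Everyone plays $a^*$, except that flexible players choose $d$ against rigid ones.
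Then $U<\max u$, whereas the high trial with the rigid tariff, in which everyone plays $a^*$, has value $\max u$.

\paragraph{Public goods.}
Fix a convention, a low trial for role $i$, and a combination of types.
Let $p_j$ be the contribution probabilities under the convention, and $p_j'$ those under the trial with the same partners.
Write $P=\sum_jp_j$ and $k=P-p_i$, and define $P'$ and $k'$ likewise.
We claim that
\begin{equation}
k-k'\le2-p_i.
\label{eq:two}
\end{equation}
This is clear if $k\le k'$.
Otherwise some $j\ne i$ has $p_j>p_j'$.
She sometimes contributes under the convention and sometimes abstains under the trial.
The expected tariff premium $w_j$ that she receives for contributing is the same in both, so
\[
c+\theta(P-p_j)\le w_j\le c+\theta(P'-p_j').
\]
Since $\theta>0$, we get $P-P'\le p_j-p_j'\le1$.
Hence $k-k'=P-P'-p_i+p_i'\le2-p_i$.

Under the convention, player $i$ earns at most $bk-cp_i$.
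In the trial she earns at least $bk'$, because she may abstain and her tariff is nonnegative.
We apply Eq.~\ref{eq:two}, average over types, and take the infimum over low trials, to find
\[
U_i(\kappa)-m_i(\kappa)\le2b-(b+c)\rho_i(\kappa),
\]
where $\rho_i(\kappa)$ is the convention's contribution rate.
By Eq.~\ref{eq:necessary}, the discounted average of the left side is nonnegative in any equilibrium.
This proves Eq.~\ref{eq:ceiling}.

The mean payoff across roles is therefore at most $((n-1)b-c)\rho^*$.
When $b<c$ and $\theta$ is small, this falls short of the payoff from universal contribution.
If all payoffs are perturbed by at most $\nu$, each bound on $w_j$ moves by at most $2\nu$, and the same argument gives $(b+c)\rho_i\le2b+4b\nu/\theta+2\nu$.
The folk theorem thus fails on an open set of games.

For the converse, let $H$ be a set of $\ell\ge2$ roles.
In the convention $\kappa_H$, everyone's tariff is $c+\theta(\ell-1)$ for contributing and zero for abstaining, and exactly the roles in $H$ contribute.
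A player with this tariff is playing a best reply in \emph{any} pure profile with $\ell$ or $\ell-1$ contributors in total.
In the low trial, player $i$ and $\ell-2$ others contribute.
Her tariff is $c+\theta(\ell-2)$ for contributing and zero otherwise, so she is indifferent and the value is $b(\ell-2)$.
In the high trial her tariff is zero, she abstains, and the roles in $H\setminus\{i\}$ contribute.
Its value equals $U_i$ if $i\notin H$, and it is at least $U_i+c$ if $i\in H$.

Our assumptions imply $2/n<\rho^*$.
For any rational $\rho\in(2/n,\rho^*)$, take a list of sets $H$ that is symmetric across roles and has mean size $n\rho$.
The mean of $U_i$ is at least $b(n-1)\rho-c\rho-n\theta$, and the mean low value is $b(n\rho-2)$.
Their difference is at least $2b-(b+c)\rho-n\theta$, which is positive for small $\theta$.
The mean high value exceeds the mean of $U_i$ by at least $c\rho$.
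The claim now gives contribution rates arbitrarily close to $\rho$, and $\rho$ may be arbitrarily close to $\rho^*$.

When $\theta=0$, a tariff of $c$ for contributing makes players indifferent against every profile.
Universal contribution is then a convention with $U_i=(n-1)b-c$.
It has zero-tariff trials of values $0$ and $(n-1)b$, and hence a positive margin.

\paragraph{The prisoner's dilemma with shocks.}
Against a partner who cooperates with probability $q$, cooperation costs $\gamma(q)=l+(g-l)q>0$, apart from the shock.
A player whose tariff pays an expected premium $w$ for cooperating therefore cooperates with probability
\begin{equation}
F\big((w-\gamma(q))/\eta\big).
\label{eq:response}
\end{equation}
If $g=l$, this probability does not depend on the partner.
In equilibrium, then, a player's record has no effect on how she is treated.
She maximizes her current payoff, and she cooperates with probability $F(-g/\eta)$.

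Suppose instead that $g\ne l$.
For $s\in(0,1)$, let $Z_s$ be the least number with $F(Z_s)=s$.
Choose $p\in(1-\zeta/2,1)$ so close to one that
\[
u(p,p)=p^2+p(1-p)(1+g-l)
\]
is positive; it is less than one because $g<l+1$.
Our convention has one type, with premium $w=\gamma(p)+\eta Z_p$.
By Eq.~\ref{eq:response}, it is an equilibrium for both players to cooperate with probability $p$, and $U=u(p,p)+O(\eta)$.

For any fixed $q\in(0,1)$, define
\[
p'=p+\eta\,\frac{Z_p-Z_q}{g-l},\qquad w'=\gamma(q)+\eta Z_{p'}.
\]
For small $\eta$, $p'$ stays in a compact subset of $(0,1)$, so $Z_{p'}$ is bounded and $w'>0$.
We have $w-\gamma(p')=\eta Z_q$ and $w'-\gamma(q)=\eta Z_{p'}$.
It is thus an equilibrium for a player with premium $w'$ to cooperate with probability $p'$ while her ordinary partner cooperates with probability $q$.

With tariff $w'$ for C and zero for D, this is a low trial of value $(1+g)q+O(\eta)$.
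With tariff zero for C and $-w'$ for D, it is a high trial of value $q-l(1-q)+O(\eta)$.
Take $q$ near zero in the first and near one in the second.
Since $0<u(p,p)<1$, this symmetric convention has a positive margin that is uniform over small $\eta$.
Its tariffs, and those of the lottery, are uniformly bounded.
The claim, applied with tolerance $\zeta/2$, completes the proof.

\end{document}
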